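# A SHORT PROOF OF LACKENBY'S THEOREM ON HIGH POWERED RELATIONS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A relation of the form $g^n=1$, with $n$ big, often has little effect on a group. This paper concerns its effect on largeness. A group is *large* if it has a subgroup of finite index that maps onto a non-abelian free group. We give a short, elementary proof of the following theorem of Lackenby (Theorem 1.1 of [5]).

**Theorem 1.1.** *Let $g_1,\dots,g_r$ be elements of a large group $G$. Then $G/\langle\!\langle g_1^n,\dots,g_r^n\rangle\!\rangle$ is large for infinitely many $n$. More precisely, if $H$ is a normal subgroup of finite index in $G$ with a non-abelian free quotient, then every sufficiently big multiple $n$ of $[G:H]$ has this property.*

Lackenby assumes that $G$ is finitely generated. As in [6], we will not need this. The theorem reduces quickly to the case of free groups (Theorem 1.2 of [5]).

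**Theorem 1.2.** *Let $g_1,\dots,g_r$ be elements of a non-abelian free group $F$. Then $F/\langle\!\langle g_1^n,\dots,g_r^n\rangle\!\rangle$ is large for every sufficiently big integer $n$.*

We prove this by writing down one homomorphism, from $F$ to the wreath product $(\mathbb Z_n*\mathbb Z_n)\wr\mathbb Z_n$, where $\mathbb Z_n$ is the cyclic group of order $n$. Each $g_i$ is sent either to a tuple of elements of the two free factors, or to a conjugate of a cyclic shift. Either way, its $n$th power dies. It is also visible that the image has a subgroup of index $n$ mapping onto $\mathbb Z_n*\mathbb Z_n$. The only result we quote is the textbook fact that this free product is large when $n\ge3$.

We know of three earlier proofs, each of which depends on a separate largeness theorem. Lackenby [5] cuts a cyclic cover of the presentation complex in two, estimates the mod $p$ cohomology of the pieces, and applies a cohomological criterion from another of his papers. Olshanskii and Osin [6] gave a much shorter argument. They use the Magnus embedding and the residual $p$-finiteness of free groups, with two cases according to the factorisation of $n$, to find a finite index subgroup of deficiency at least two. They then apply the Baumslag–Pride theorem [1]. Thillaisundaram [9] deduces Theorem 1.2 in a few lines from the stronger theorem that finitely presented groups of $p$-deficiency greater than one are large [3]. That theorem rests in turn on work of Schlage-Puchta and on a further criterion of Lackenby. The proof below uses no such criterion, no counting of generators and relations, and no primes.

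Several of its ingredients are borrowed. The reduction to free groups is Lackenby's. So is the plan of using two separate parts of an $n$-fold cyclic cover and treating words differently according to whether an exponent sum vanishes. The closest construction is that of Stöhr [8], who maps a group to an HNN extension of an elementary abelian $p$-group, in which the stable letter shifts a basis. As explained in Section 3 of [10], this kills any finite number of $p$th powers of words with exponent sum zero in the stable letter. Similar groups underlie G. Baumslag's theorem that a finitely presented group with a lamplighter quotient is large ([2], Chapter IV; see also [4]). The step that we have not found elsewhere concerns the words with non-zero exponent sum $e$. We encode the image of a generator by a polynomial, and choose it to be divisible by each $1-z^e$. This makes all these words conjugate to shifts at once.

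The construction also gives an explicit bound on $n$, which we derive in Section 3.

**Theorem 1.3.** *Let $F$ be a non-abelian free group with a fixed basis, let $L\ge1$, and let $n>(L+1)(L+2)$. Then the quotient of $F$ by the $n$th powers of all words of length at most $L$ has a normal subgroup of index $n$ that maps onto $\mathbb Z_n*\mathbb Z_n$.*

## 2. Proofs of the main theorems

It is immediate from the definition that a group is large if it has a large quotient or a large subgroup of finite index. The group $\mathbb Z_n*\mathbb Z_n$ is large for $n\ge 3$, because the kernel of its natural map onto $\mathbb Z_n\times\mathbb Z_n$ is free of rank $(n-1)^2$ ([7], Chapter I, §1.3, Proposition 4).

We first recall how Theorem 1.1 follows from Theorem 1.2. Every large group has a subgroup $H$ as in the statement. Indeed, one may pass to the normal core, since a finite index subgroup of a non-abelian free group is again free and non-abelian. So only the second assertion needs proof.

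Let $\psi\colon H\to F$ be a surjection onto a non-abelian free group. Put $m=[G:H]$, and write $G=Hk_1\cup\dots\cup Hk_m$. The elements $h_{ij}=k_jg_i^mk_j^{-1}$ lie in $H$, and each conjugate of $g_i^{mn}$ in $G$ is conjugate in $H$ to some $h_{ij}^n$. Hence $R=\langle\!\langle g_1^{mn},\dots,g_r^{mn}\rangle\!\rangle$ is the normal closure in $H$ of the elements $h_{ij}^n$. The finite index subgroup $H/R$ of $G/R$ therefore maps onto
$$F/\langle\!\langle \psi(h_{ij})^n : 1\le i\le r,\ 1\le j\le m\rangle\!\rangle .$$
By Theorem 1.2, this is large for all sufficiently big $n$, and then so is $G/R$. $\square$

We turn to the proof of Theorem 1.2. By killing all but two members of a basis, we may assume that $F$ is free on $a$ and $b$. Put $a_j=b^jab^{-j}$. Moving the letters $b^{\pm1}$ to the right, write
$$g_i=w_i\,b^{e_i},$$
where $w_i$ is a word in the $a_j$. Inverting or conjugating $g_i$ does not change the normal closure of $g_i^n$. So we may assume that $e_i\ge0$ and, after conjugating by a power of $b$, that every $w_i$ is a word in $a_0,\dots,a_\Delta$, for some $\Delta\ge0$.

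Let $E$ be the set of non-zero values among $e_1,\dots,e_r$. Define
$$P(z)=\prod_{e\in E}(1-z^e),\qquad D=\Delta+\deg P,$$
where an empty product is $1$. We will show that any $n>2D+2$ has the required property.

Let $Q=\langle x,y\mid x^n,y^n\rangle=\mathbb Z_n*\mathbb Z_n$. Let $W=Q^n\rtimes\langle t\rangle$ be the wreath product, in which $t$ has order $n$ and shifts $n$-tuples cyclically:
$$t\,(q_0,q_1,\dots,q_{n-1})\,t^{-1}=(q_{n-1},q_0,\dots,q_{n-2}).$$
For an integer polynomial $f=c_0+c_1z+\dots+c_Dz^D$ of degree at most $D$, set
$$u(f)=(x^{c_0},\dots,x^{c_D},\ y^{c_0},\dots,y^{c_D},\ 1,\dots,1)\in Q^n .$$
Comparing coordinates gives
$$u(f+f')=u(f)\,u(f'),\qquad u(f)^n=1,\qquad t^j\,u(f)\,t^{-j}=u(z^jf), \tag{$*$}$$
where the last identity holds provided $j\ge0$ and $\deg(z^jf)\le D$. Define a homomorphism $\rho\colon F\to W$ by
$$\rho(a)=u(P),\qquad \rho(b)=t .$$

*Claim 1.* For each $i$, we have $\rho(g_i)^n=1$.

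By $(*)$, $\rho(a_j)=u(z^jP)$ for $0\le j\le\Delta$. Hence, writing $e=e_i$, we have
$$\rho(g_i)=u(fP)\,t^{e}$$
for some integer polynomial $f$ of degree at most $\Delta$. If $e=0$, the claim follows from $(*)$. If $e>0$, then $1-z^e$ divides $P$. So $fP=h-z^eh$ for an integer polynomial $h$ with $\deg(z^eh)\le D$. By $(*)$ again,
$$\rho(g_i)=u(h)\,u(z^eh)^{-1}\,t^e=u(h)\,t^e\,u(h)^{-1}.$$
Since $t^n=1$, the claim follows.

*Claim 2.* The group $\rho(F)$ has a normal subgroup of index $n$ that maps onto $Q$.

As $t\in\rho(F)$, the normal subgroup $\rho(F)\cap Q^n$ has index $n$ in $\rho(F)$. It contains $u(P)$ and all its cyclic shifts. Since $P$ has constant term $1$, both $x$ and $y$ occur as entries of $u(P)$. So projection to the first coordinate maps this subgroup onto $Q$, as claimed.

By Claim 1, $\rho(F)$ is a quotient of $F/\langle\!\langle g_1^n,\dots,g_r^n\rangle\!\rangle$. By Claim 2, it is large, since $n\ge3$. This proves Theorem 1.2. $\square$

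In Claim 1, the orders of $x$ and $y$ were used only when $e=0$, and the order of $t$ only when $e>0$. Allowing these orders to differ, we recover Lackenby's refinement with two exponents (Theorem 2.1 of [5]).

**Theorem 2.1.** *Let $\phi$ be a homomorphism from a non-abelian free group $F$ of finite rank onto $\mathbb Z$. Suppose that $g_1,\dots,g_k\in F$ lie in its kernel and that $g_{k+1},\dots,g_r\in F$ do not. Then there is an $N$ such that*
$$F/\langle\!\langle g_1^m,\dots,g_k^m,\ g_{k+1}^n,\dots,g_r^n\rangle\!\rangle$$
*is large whenever $m\ge2$ and $n\ge N$.*

*Proof.* Euclid's algorithm, carried out by Nielsen moves, gives a basis of $F$ with one member $b$ satisfying $\phi(b)=1$ and all the others in the kernel of $\phi$. Use this basis in the argument above, so that $e_i=|\phi(g_i)|$, and put $N=3D+4$. Replace $Q$ by $\mathbb Z_m*\mathbb Z_m*\mathbb Z_m$, and give $u(f)$ three blocks of length $D+1$, one for each free factor. The element $t$ still has order $n$.

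Now $(*)$ holds with $u(f)^m=1$ as its second identity. The proof of Claim 1 shows that $\rho$ kills all the given relators, and the proof of Claim 2 shows that a finite index subgroup of $\rho(F)$ maps onto $Q$. Finally, $Q$ is large, because the map $Q\to\mathbb Z_m$ that is the identity on each factor has free kernel of rank $2m-2\ge2$. $\square$

## 3. An application to short words

The threshold $2D+2$ depends on the $g_i$ only through $\Delta$ and the set $E$. It therefore stays small even when there are very many relators.

*Proof of Theorem 1.3.* Killing basis elements does not increase word length, so we may assume that $F$ is free on $a$ and $b$. Let $g_1,\dots,g_r$ be all the words of length at most $L$. Then $E\subseteq\{1,\dots,L\}$, and so $\deg P\le L(L+1)/2$. The subscripts of the letters $a_j$ in any one $w_i$ differ by at most $L$. After conjugating each $g_i$ by a suitable power of $b$, we may therefore take $\Delta=L$. Thus
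$$2D+2\le 2L+L(L+1)+2=(L+1)(L+2)<n,$$
and Claims 1 and 2 give the result. $\square$

For comparison, when $F$ has rank two, the argument in [9] applies if $n$ has a prime power divisor greater than $r$. That condition is the better one for a few long words. For the words in Theorem 1.3, it requires $n$ to be exponential in $L$, whereas the bound above is quadratic.
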